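\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage[left=1.5in, right=1.5in, top=1in, bottom=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{namedinner}{Conjecture}
\newenvironment{namedconjecture}[1]{\renewcommand\thenamedinner{#1}\begin{namedinner}}{\end{namedinner}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}^1}
\newcommand{\G}{\mathbb{G}_{\mathrm{m}}}
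\newcommand{\oo}{\mathcal{O}}
\newcommand{\D}{\Delta}
\newcommand{\lr}{\longrightarrow}
\newcommand{\red}{\mathrm{red}}

\title{Stable Reduction via a Blow-up and an \'Etale Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chung proved that two standard conjectures of the Minimal Model Program imply stable reduction, in every dimension, once the residue characteristic exceeds a bound depending on the volume. We give a simpler proof with the same bound. It keeps Chung's estimate for the multiplicities of the central fibre, but uses no ramification theory: after taking a product with $\G$, the base change becomes an \'etale cover of an open subset of a blow-up.
\end{abstract}

\maketitle

\section{Introduction}

To compactify a moduli space of canonically polarized varieties, one has to find limits for its one-parameter families, allowing a finite base change. In positive and mixed characteristic this problem of \emph{stable reduction} was formulated by Chung \cite{Chu24} as follows. Throughout, $R$ is a discrete valuation ring with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field $k$.

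\begin{namedconjecture}{SR$_n$}
Suppose that $(X_K,\D_K)$ is a projective log canonical pair of dimension $n$ over $K$, that $X_K$ is geometrically normal and geometrically connected, and that $K_{X_K}+\D_K$ is ample. Then for some finite extension $L/K$, the pair $(X_K,\D_K)\times_KL$ is the generic fibre of a stable log model over the integral closure of $R$ in $L$.
\end{namedconjecture}

Stable log models are recalled in Definition \ref{slm}. Chung's theorem derives this statement, in large characteristic, from the existence of log canonical models and a lower bound for volumes.

\begin{namedconjecture}{LCM$_{n+1}$}
Every pair $(X_K,\D_K)$ as above is the generic fibre of a log canonical model $(X,\D+(X_k)_{\red})$ over $R$.
\end{namedconjecture}

\begin{namedconjecture}{V$_n$}
Let $\mathscr{C}$ be a set satisfying the descending chain condition (DCC). Among the normal projective log canonical pairs $(Y,B)$ of dimension $n$ over algebraically closed fields, with $K_Y+B$ ample and $\coeff(B)\subseteq\mathscr{C}$, the volume $(K_Y+B)^n$ attains a least value $v(n,\mathscr{C})>0$.
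\end{namedconjecture}

For $I\subset(0,1]$, let $D(I)$ be the set of numbers $\frac{r-1+f}{r}$, where $r$ is a positive integer and $f\le1$ is a finite, possibly empty, sum of elements of $I$. If $I$ is a DCC set then so is $D(I)$ \cite[Lemma 4.4]{MP04}, so the constant in the next statement makes sense. The purpose of this note is to simplify its proof.

\begin{theorem}[{\cite[Theorem 1.1]{Chu24}}]\label{main}
Assume Conjectures \emph{LCM}$_{n+1}$ and \emph{V}$_n$. Let $v>0$, let $I\subset(0,1]$ be a DCC set with $1\in I$, and put $v_0=v(n,D(I))$. If $\ch k>v/v_0$, then Conjecture \emph{SR}$_n$ holds for every $(X_K,\D_K)$ with $\vol(K_{X_K}+\D_K)\le v$ and $\coeff(\D_K)\subseteq I$. One may take $L=K(\pi^{1/N})$ with $N=\lfloor v/v_0\rfloor!$.
\end{theorem}

\begin{remark}
The ring $R$ may have equal or mixed characteristic, and it need not be Henselian. The choice of $N$, which is independent of $\ch k$ and of the pair, is implicit in Chung's proof.
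\end{remark}

\emph{Previous results.} Conjecture SR$_n$ goes back to Deligne and Mumford \cite{DM69} for curves, and over $\mathbb{C}$ it is a theorem of Hacon and Xu \cite{HX13}. Surfaces in large characteristic were treated in \cite{HK19} and \cite{BMP23}. The closest work is \cite{Chu24}, which contains the only earlier proof of Theorem \ref{main} known to us. That proof has two parts. First, the volume bounds the multiplicities in the central fibre of the log canonical model $X$. Second, the normalization $X'$ of the base change $\pi=\tau^N$ is shown to be stable. The second part rests on three results about the ramified cover $X'\lr X$:
\begin{itemize}
\item a form of Abhyankar's lemma \cite[Lemmas A.1--A.3]{Chu24};
\item the tame Hurwitz formula \cite[Lemma A.4]{Chu24};
\item the comparison of discrepancies under ramified covers \cite[2.42--2.43]{Kol13}, which is the key input there.
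\end{itemize}
Tame base change is also handled by the Hurwitz formula in the recent paper \cite{BP26}.

The first part, and the choice of $X'$, are Chung's, and we keep them. Our contribution is to remove all three inputs of the second part. The idea is to replace the equation $t^N=\pi$ by
\[
t^N=s\pi,\qquad s\in\G.
\]
This equation can be solved for $s$, so the normalized hypersurface $W$ which it defines over $X$ is \emph{birational} to $X\times\A$. Extracting an $N$-th root of the \emph{unit} $s$ brings back the original equation. We obtain morphisms
\[
X'\times\G\xrightarrow{\ \text{\'etale}\ }W\xrightarrow{\ \text{birational}\ }X\times\A .
\]
Over the generic point of a component of $X_k$, the second map is a chart of a sequence of blow-ups of nodes. Reducedness of the new fibre, log canonicity and ampleness can all be read off from this chart, and an \'etale map preserves them. No ramification index, Hensel lifting or Galois group appears.

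The space $W$ is a familiar object. The equation $t^N=s\pi$ describes the standard $\G$-torsor over the root stack of \cite{Cad07} and \cite{AGV08}, and $W\lr X$ is an instance of the construction behind Seifert bundles \cite[Section 9.3]{Kol13}. We have not seen it used to prove stable reduction.

\emph{Structure of the note.} Section 2 recalls the definitions, and Section 3 contains the proof. The Appendix records two standard facts on log canonical pairs: their behaviour under smooth morphisms, which we prove, and adjunction, which we quote, as does \cite{Chu24}.

\section{Terminology}

Our conventions are those of \cite[Section 2]{Chu24} and \cite{Kol13}. In particular $R$ is excellent, schemes are quasi-projective over $R$, and boundaries are $\Q$-divisors. The schemes $\A$ and $\G$, and unadorned products, are taken over $R$.

A \emph{pair} $(Y,D)$ will always have $Y$ normal, $D\ge0$, and $K_Y+D$ $\Q$-Cartier. Given a birational morphism $\beta\colon Z\lr Y$ with $Z$ normal, the \emph{crepant pull-back} of $D$ is the divisor $D_Z$ defined by $K_Z+D_Z=\beta^*(K_Y+D)$. The pair is \emph{log canonical} (\emph{lc}) if no $D_Z$ has a coefficient greater than $1$. By Nagata compactification, it makes no difference whether $\beta$ is required to be proper. Thus an effective crepant pull-back of an lc pair is lc.

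A \emph{log canonical model} over $R$ is an lc pair $(X,\D+F)$, where $X$ is projective and flat over $R$, $F=(X_k)_{\red}$, $\D\ge0$, and $K_X+\D+F$ is ample. Since the coefficients of $\D+F$ are at most $1$, the divisor $\D$ is the closure of $\D_K$.

The models we construct are normal, so the following case of \cite[Definition 2.1]{Chu24} suffices.

\begin{definition}\label{slm}
Let $R'$ be a discrete valuation ring with residue field $k$. A pair $(X',\D')$, projective and flat over $R'$ with normal geometric generic fibre, is a \emph{stable log model} if:
\begin{enumerate}
\item[(a)] $(X',\D'+X'_k)$ is lc and $K_{X'}+\D'$ is ample;
\item[(b)] the fibres are equidimensional, geometrically reduced and geometrically connected;
\item[(c)] $\Supp\D'$ contains no component of a fibre, and each fibre is smooth at the generic points of its intersection with $\Supp\D'$.
\end{enumerate}
\end{definition}

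\section{Proofs}

Let $(X_K,\D_K)$ be as in Conjecture SR$_n$, and let $(X,\D+F)$ be a log canonical model with this generic fibre. Write
\[
X_k=\sum_im_iF_i,\qquad F=\sum_iF_i,\qquad H=K_X+\D+F,
\]
where the $F_i$ are the components of $X_k$. We start with the base change. The statement below is the implication $(2)\Rightarrow(1)$ of \cite[Theorem 3.1]{Chu24}; only the proof is new.

\begin{theorem}\label{tame}
Let $N>0$ be a common multiple of the $m_i$ that is invertible in $k$. Let $R'=R[\tau]/(\tau^N-\pi)$, with fraction field $L$. Let $X'$ be the normalization of $X\times_RR'$, and let $\D'$ be the closure of $\D_K\times_KL$. Then $(X',\D')$ is a stable log model over $R'$ with generic fibre $(X_K,\D_K)\times_KL$.
\end{theorem}

The main step needs no assumption on the characteristic. Denote by $t$ and $s$ the coordinates on $\A$ and $\G$.

\begin{proposition}\label{W}
Let $N>0$ be a common multiple of the $m_i$, and let $W$ be the normalization of the hypersurface
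\[
(t^N=s\pi)\subset X\times\A\times\G .
\]
Let $q\colon W\lr X$ be the projection, $W_0=\dv(t)$, and $\D_W$ the closure of the pull-back of $\D_K$ to $W_K$. Then $W_0$ is reduced, $(W,\D_W+W_0)$ is lc, and $K_W+\D_W+W_0\sim_{\Q}q^*H$.
\end{proposition}

\begin{proof}
The hypersurface is finite and flat over $X\times\G$, hence flat over $R$. On its generic fibre the equation says that $t\ne0$ and $s=t^N/\pi$. So $W$ is integral, and the projection $\beta\colon W\lr X\times\A$ is birational and identifies $W_K$ with $X_K\times\G$. Put
\[
D=(\D+F)\times\A+X\times\{0\}.
\]
By Lemma \ref{smooth}, $(X\times\A,D)$ is lc. The crepant pull-back $D_W$ satisfies $K_W+D_W\sim_{\Q}q^*H$, because $X\times\{0\}$ is principal. It agrees with $\D_W$ on $W_K=W\setminus\Supp W_0$. Therefore it suffices to show that each component of $W_0$ has coefficient $1$ in both $W_0$ and $D_W$.

As $W$ is finite over $X\times\G$, such a component dominates some $F_i$. Let $A$ be the local ring of $X$ at the generic point of $F_i$, and let $x$ be a uniformizer of $A$. Write $\pi=ux^{m_i}$ with $u\in A^\times$, and $N=em_i$. On the regular scheme $\Sp A[t]$, the divisor $D$ is the normal crossing divisor $(xt=0)$. Blow up its node $(x=t=0)$ and pass to the chart $\Sp A[t,x/t]$. This chart is regular, and the crepant pull-back of $D$ is the normal crossing divisor $(\frac{x}{t}\cdot t=0)$. After $e$ such steps we reach the regular scheme
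\[
\Sp A[t,y],\qquad y=x/t^e,
\]
on which the crepant pull-back of $D$ is the normal crossing divisor $(yt=0)$.

Now $s=t^N/\pi=u^{-1}y^{-m_i}$. Hence the regular ring $A[t,y^{\pm1}]$ contains $A[t,s^{\pm1}]$, is integral over it, and has the same fraction field. This means that
\[
W\times_X\Sp A=\Sp A[t,y^{\pm1}].
\]
Here $W_0$ and $D_W$ are both equal to the reduced divisor $(t=0)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
The ring $R'$ is a discrete valuation ring with uniformizer $\tau$, so it is the integral closure of $R$ in $L$. Since $X_K$ is geometrically normal and geometrically connected, $X'$ is integral with generic fibre $X_K\times_KL$. Let $g\colon X'\lr X$ be the induced finite morphism.

Pull back the hypersurface $t^N=s\pi$ along the map $\G\lr\G$ given by $s=\sigma^N$, which is \'etale because $N$ is invertible in $R$. The equation becomes $(t/\sigma)^N=\pi$, so setting $\tau=t/\sigma$ identifies the result with $(X\times_RR')\times\G$. Normalization commutes with smooth base change, and we obtain an \'etale morphism $\rho\colon X'\times\G\lr W$ over $X$, with
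\[
\rho^*W_0=\dv(\sigma\tau)=X'_k\times\G,\qquad \rho^*\D_W=\D'\times\G .
\]
By Proposition \ref{W} and Lemma \ref{smooth}, the divisor $X'_k\times\G$ is reduced, the pair $(X'\times\G,(\D'+X'_k)\times\G)$ is lc, and
\[
(K_{X'}+\D'+X'_k)\times\G\sim_{\Q}(g^*H)\times\G .
\]

We may drop the factor $\G$ from all three statements. Indeed, $X'$ and $X'\times\G$ have the same class group \cite[II.6.5--6.6]{Har77}, and a divisor $E$ over $X'$ has the same discrepancy as $E\times\G$. Thus $X'_k$ is a reduced divisor, $(X',\D'+X'_k)$ is lc, and $K_{X'}+\D'\sim_{\Q}g^*H$ is ample. This proves condition (a) of Definition \ref{slm}.

Conditions (b) and (c) hold on the generic fibre because it is geometrically normal and geometrically connected. The central fibre is a reduced principal divisor on a normal scheme, hence a reduced equidimensional scheme over $k=\overline{k}$. It is connected by Zariski's connectedness theorem, since $H^0(X',\oo_{X'})=R'$. Finally, $\D'$ has no vertical components, and the generic points of $X'_k\cap\Supp\D'$ have codimension two in $X'$. So $X'_k$ is smooth at these points by Lemma \ref{adj}(2).
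\end{proof}

It remains to bound the multiplicities, for which we follow Chung.

\begin{proof}[Proof of Theorem \ref{main}]
Conjecture LCM$_{n+1}$ provides the model $(X,\D+F)$. The coefficients of $\D+F-F_i$ lie in $I$. By Lemma \ref{adj}(1), the pull-back of the ample divisor $H$ to the normalization $F_i^\nu$ is $\Q$-linearly equivalent to $K_{F_i^\nu}+B_i$, where $(F_i^\nu,B_i)$ is lc and $\coeff(B_i)\subseteq D(I)$. Hence $H^n\cdot F_i\ge v_0$ by Conjecture V$_n$. Intersection numbers are constant in flat families, so
\[
v\ge (H|_{X_K})^n=H^n\cdot X_k=\sum_im_i\,(H^n\cdot F_i)\ge v_0\sum_im_i .
\]
Thus every $m_i$ divides $N=\lfloor v/v_0\rfloor!$. As $\ch k>v/v_0$, this $N$ is invertible in $k$, and Theorem \ref{tame} applies.
\end{proof}

\begin{remark}
The hypothesis on $\ch k$ serves only to make the map $s=\sigma^N$ \'etale. Proposition \ref{W} remains valid when $\ch k$ divides some $m_i$, but the argument then gives no stable model over a finite extension of $R$.
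\end{remark}

\appendix

\section{Lemmas}

The first lemma is immediate if $(Y,D)$ has a log resolution. Since resolutions are not known to exist in our setting, we give a proof by Zariski's method of extracting a valuation (cf.\ \cite[Lemma 2.45]{KM98}). We use the fact that a divisor with simple normal crossing support and coefficients $\le1$ on a regular scheme has all discrepancies $\ge-1$ \cite[Corollary 2.11]{Kol13}.

\begin{lemma}\label{smooth}
Let $h\colon V\lr Y$ be a smooth morphism of normal integral schemes, and let $T\subset V$ be a divisor, possibly empty, which is smooth over $Y$. If $(Y,D)$ is lc, then so is $(V,h^*D+T)$.
\end{lemma}

\begin{proof}
Let $r$ be the relative dimension of $h$, and let $E$ be a divisor over $V$, with valuation ring $\oo_E$ and residue field $\kappa(E)$. Intersecting $\oo_E$ with the function field of $Y$ gives a valuation ring $\oo$, whose residue field $\kappa$ satisfies $\trdeg(\kappa(E)/\kappa)\le r$. Choose $f_1,\dots,f_d\in\oo$ lifting a transcendence basis of $\kappa$ over the residue field of the centre of $\oo$ on $Y$. Let $Y_1$ be the normalized closure of the graph of $(f_1,\dots,f_d)\colon Y\dashrightarrow(\mathbb{P}^1)^d$, and let $\eta$ be the centre of $\oo$ on $Y_1$. Then $\kappa$ is algebraic over $\kappa(\eta)$, and the dimension formula \cite[Theorem 15.6]{Mat86} for $\oo_{Y_1,\eta}\subset\oo_E$ gives
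\[
\dim\oo_{Y_1,\eta}=1-r+\trdeg(\kappa(E)/\kappa(\eta))\le1 .
\]
So $\oo_{Y_1,\eta}$ is a field or a discrete valuation ring.

The centre of $E$ on $V\times_YY_1$ lies over $\eta$. On this model, the crepant pull-back of $h^*D+T$ is the sum of the inverse images of $D_{Y_1}$ and $T$. Over $\Sp\oo_{Y_1,\eta}$ the model is regular, and this sum has simple normal crossing support. Its coefficients are $\le1$ because $(Y,D)$ is lc. Hence $E$ has discrepancy $\ge-1$.
\end{proof}

\begin{lemma}[Adjunction]\label{adj}
Let $(Y,S+\Gamma)$ be an lc pair, where $S$ is a reduced divisor and $\Gamma\ge0$.
\begin{enumerate}
\item If $S$ is prime, with normalization $S^\nu$, then there is an lc pair $(S^\nu,B)$ with $(K_Y+S+\Gamma)|_{S^\nu}\sim_{\Q}K_{S^\nu}+B$. If $\coeff(\Gamma)\subseteq I$ and $1\in I$, then $\coeff(B)\subseteq D(I)$.
\item $S$ is regular at every codimension two point of $Y$ that lies in $S\cap\Supp\Gamma$.
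\end{enumerate}
\end{lemma}

Here $B$ is the different, and $(S^\nu,B)$ is lc by \cite[4.2 and Lemma 4.8]{Kol13}. The other assertions concern only the two-dimensional local rings of $Y$. The description of the coefficients is due to Shokurov \cite[Corollary 3.10]{Sho92}; see \cite[3.35 and Theorem 3.36]{Kol13} for excellent surfaces, and also \cite[Proposition 4.2]{Bir16}. Part (2) is contained in \cite[Theorem 2.31]{Kol13}.

\end{document}
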